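\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\operatorname{HH}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ten}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\aq}{\boldsymbol{\alpha}}

\begin{document}

\title{The Hochschild--Kostant--Rosenberg spectral sequence in dimension $p+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $p$ the Hochschild--Kostant--Rosenberg spectral sequence of a smooth projective variety degenerates when the dimension is at most $p$, and counterexamples are known from dimension $2p$ on. I close this gap by showing that degeneration fails in dimension $p+1$. For each power $q$ of $p$ and each dimension, I also determine the bidegrees in which the differential $d_q$ can be nonzero.
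\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. The Hochschild homology of a smooth variety $X$ over $k$ is the target of the Hochschild--Kostant--Rosenberg (HKR) spectral sequence, which we index by
\[ E_2^{a,b}=H^a(X,\Omega^b_X)\Longrightarrow \HH_{b-a}(X),\qquad d_r:E_r^{a,b}\to E_r^{a+r,\,b+r-1}. \]
Our main result is the following.

\begin{theorem}\label{T:main}
Suppose that $q>1$ is a power of $p$ and that $n>q$. Then there is a smooth projective variety of dimension $n$ on which $d_q$ is nonzero in every bidegree $(a,b)$ with
\[ 0\le a\le n-q \qquad\text{and}\qquad 1\le b\le n-q. \]
In all other bidegrees, $d_q$ vanishes on every smooth projective variety of dimension $n$. When $q=2$ and $n=3$, the example may be chosen with trivial canonical bundle.
\end{theorem}

\begin{corollary}\label{C:main}
The HKR spectral sequence degenerates at $E_2$ for all smooth projective $n$-folds over $k$ if and only if $n\le p$. There is a smooth projective $(p+1)$-fold $X$ with
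\[ \dim \HH_1(X)<\sum_a \dim H^a(X,\Omega_X^{a+1}). \]
If $p=2$, we may also arrange that
\[ \dim\HH^2(X)<\dim H^2(X,\OO_X)+\dim H^1(X,T_X)+\dim H^0(X,\Lambda^2T_X). \]
\end{corollary}

Degeneration for $n<p$ follows from Yekutieli's decomposition \cite{yekutieli}, and Antieau and Vezzosi \cite{av} extended it to proper varieties with $n=p$. Antieau, Bhatt, and Mathew \cite{abm} found the first counterexamples, which have dimension $2p$. To our knowledge no dimension with $p<n<2p$ had been decided, the first case being threefolds in characteristic two. Mundinger \cite{mundinger} showed that $d_r=0$ for $r<p$ and gave a formula for $d_p$ on liftable varieties. Thus Theorem~\ref{T:main} with $q=p$ concerns the first differential that can occur. For the Hodge-to-de Rham spectral sequence of a liftable variety, failure in dimension $p+1$ is a theorem of Petrov \cite{petrov}; see also \cite{cheng} for long differentials in the Hodge-to-de Rham spectral sequence.

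The examples of \cite{abm} approximate a classifying stack, and a weak Lefschetz theorem shows that the differential persists on the approximation. The target of the differential lies in $H^p(\Omega^p)$, so this argument needs dimension $2p$. On a $(p+1)$-fold the target is above the middle degree. We detect it there by pairing it with a class in $H^1(\Omega^1)$ and computing a residue.

Our calculation of the differential is laid out like the calculations of Hackney \cite{hackney}, who studies power operations in the spectral sequence of a cosimplicial object by means of the universal examples of Bousfield and Kan \cite{bk}. We compute $E_2$ for the Hochschild complex of a universal example, let the vanishing of the abutment force the differentials, and carry them to the general case by the universal property. Our universal example is a cosimplicial polynomial ring which presents the classifying stack of the group scheme $\aq_q=\operatorname{Spec}k[\tau]/(\tau^q)$. Differentials of this shape on classifying stacks are due to \cite{abm}, where both $B\mu_p$ and $B\aq_p$ are studied. The new ingredient is the construction and calculation in sections~\ref{S:varieties} and \ref{S:residue}.

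\subsection{Notation and conventions}

Varieties are connected, and tensor products and differential forms are taken over $k$. Throughout, $q>1$ is a power of $p$. Signs play no part in our arguments, and we write $\pm$ for a sign that we do not specify.

For a commutative $k$-algebra $A$, let $C(A)$ be the normalized Hochschild complex, with $C_b(A)=A\ten(A/k)^{\ten b}$. It is a differential graded algebra under the shuffle product. If $A$ is smooth, then there is a natural isomorphism of algebras $H_*C(A)\cong\Omega_A^*$ in every characteristic \cite{hkr}.

We write $N$ for conormalization, that is, for the intersection of the kernels of the codegeneracies. If $Y$ is a cosimplicial chain complex, then filtering the bicomplex $NY$ by cosimplicial degree gives a spectral sequence with
\[ E_1^{a,b}=N^aH_b(Y)\qquad\text{and}\qquad E_2^{a,b}=H^aH_b(Y). \]
We call $b-a$ the \emph{total degree}. Each differential lowers it by one.

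Let $X$ be a smooth variety with a finite, totally ordered cover by affine open sets $X_i$. Put
\[ Y_X^m=\prod_{i_0\le\dots\le i_m}C\big(\OO(X_{i_0}\cap\dots\cap X_{i_m})\big). \]
The total complex of $NY_X$ computes $\HH_*(X)$ \cite{wg}, and the spectral sequence of $Y_X$ is the HKR spectral sequence. From $E_2$ on it agrees with the hypercohomology spectral sequence of the sheaf of Hochschild complexes, so it is functorial in $X$. The shuffle and Alexander--Whitney products make it multiplicative, and on $E_2$ the product is the usual one up to sign.

\subsection{The universal example}

We begin with the data to which our differential will be attached.

\begin{definition}\label{D:datum}
A \emph{$q$-datum} on $X$ consists of a finite, totally ordered open cover $\{X_i\}$ together with functions $f_i\in\OO(X_i)$ and $a_{ij}\in\OO(X_i\cap X_j)$ such that
\[ a_{ij}+a_{jl}=a_{il}\qquad\text{and}\qquad a_{ij}^q=f_j-f_i. \]
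\end{definition}

The second equation gives $df_i=df_j$. A $q$-datum therefore determines classes
\begin{gather*}
\alpha=[a_{ij}]\in H^1(X,\OO_X),\qquad u=[da_{ij}]\in H^1(X,\Omega_X^1),\\
s=[df_i]\in H^0(X,\Omega^1_X).
\end{gather*}
We may pass to an affine refinement, ordered compatibly, without changing these classes.

Let $R^m$ be the commutative $k$-algebra with generators $f_i$ and $a_{ij}$ for $i,j\in\{0,\dots,m\}$, subject to the relations of Definition~\ref{D:datum}. It is a polynomial ring:
\[ R^m=k[f_0,a_{01},a_{12},\dots,a_{m-1,m}]. \]
A monotone map $\mu:[m]\to[m']$ acts by $f_i\mapsto f_{\mu(i)}$ and $a_{ij}\mapsto a_{\mu(i)\mu(j)}$, so $R=R^\bullet$ is a cosimplicial algebra. We grade it by \emph{weight}, giving $a_{ij}$ weight $1$ and $f_i$ weight $q$. The cosimplicial chain complex $C(R)$ and its spectral sequence inherit this grading.

\begin{proposition}[Universal property]\label{P:universal}
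A $q$-datum on an affine cover of $X$ induces a map of cosimplicial chain complexes $\Theta:C(R)\to Y_X$. On $E_1$ it is given by pulling back differential forms.
\end{proposition}

\begin{proof}
For each $i_0\le\dots\le i_m$, send $f_j$ to $f_{i_j}$ and $a_{jl}$ to $a_{i_ji_l}$. This defines algebra maps $R^m\to\OO(X_{i_0}\cap\dots\cap X_{i_m})$ which commute with the cosimplicial operators. Now apply $C$.
\end{proof}

In sections~\ref{S:e2} and \ref{S:remaining} we compute the weight $q$ part of the spectral sequence of $C(R)$, and find that $d_qs$ is a nonzero multiple of $u^q$. Section~\ref{S:top} shows that certain differentials vanish on all projective varieties. In sections~\ref{S:varieties} and \ref{S:residue} we construct an $n$-fold carrying a $q$-datum with $\alpha u^{n-1}s\ne0$. These pieces are assembled in section~\ref{S:proof}.

\section{Calculation of $E_1$ and $E_2$}\label{S:e2}

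In this section and the next, $E_r$ refers to the spectral sequence of $C(R)$. Each $R^m$ is smooth, so $E_1^{a,b}=N^a\Omega^b_R$.

\begin{lemma}\label{L:finite}
The bicomplex $NC(R)$ is finite-dimensional in each weight.
\end{lemma}

\begin{proof}
The space $C_b(R^m)$ has a basis of tensors of monomials in $f_0,a_{01},\dots,a_{m-1,m}$, the last $b$ of which are nonconstant. Such a tensor has weight at least $b$. The $j$th codegeneracy kills the basis elements which involve $a_{j,j+1}$ and sends the others to distinct basis elements. Hence $N^aC_b(R)$ is spanned by the basis elements which involve all of $a_{01},\dots,a_{a-1,a}$, and these have weight at least $a$. So only finitely many $(a,b)$ contribute to a given weight, and each contribution is finite-dimensional.
\end{proof}

\begin{lemma}\label{L:hzero}
We have $H^0(R)=k$, and $H^i(R)$ is concentrated in positive weights for $i>0$.
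\end{lemma}

\begin{proof}
An element of $H^0(R)$ is a polynomial $g$ with $g(f_0+a_{01}^q)=g(f_0)$. Setting $f_0=0$ shows that $g$ is constant. For the second statement, the weight zero part of $R$ is the constant cosimplicial algebra $k$.
\end{proof}

Let $s$ denote the class of $df_0$, which has bidegree $(0,1)$ and weight $q$. Let $u^j$ denote the class of
\[ da_{01}\wedge da_{12}\wedge\dots\wedge da_{j-1,j}, \]
which has bidegree $(j,j)$ and weight $j$. Up to sign, $\Theta$ takes these to the classes on $X$ with the same names.

\begin{theorem}\label{T:e2}
There is an isomorphism
\[ E_2\cong H^*(R)\ten k\{1,s\}\ten k\{u^j\mid j\ge0\} \]
which preserves bidegrees and weights, where $H^i(R)$ is placed in bidegree $(i,0)$.
\end{theorem}

\begin{proof}
Let $I^m\subset\Omega^1_{R^m}$ be the $k$-span of the $da_{ij}$. It has the basis $da_{01},\dots,da_{m-1,m}$, and $I$ is a cosimplicial vector space. Since $df_i=df_0$ for all $i$, the line spanned by $df_0$ is a constant cosimplicial vector space. Thus
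\[ \Omega^*_R\cong R\ten\Lambda^*(k\,df_0)\ten\Lambda^*I \]
as cosimplicial vector spaces. The argument of Lemma~\ref{L:finite} shows that $N^a\Lambda^jI$ is spanned by the wedge monomials of length $j$ which involve all of $da_{01},\dots,da_{a-1,a}$. It is therefore spanned by $u^j$ if $a=j$, and is zero otherwise. The result follows from the Eilenberg--Zilber and K\"unneth theorems.
\end{proof}

\begin{corollary}\label{C:weightq}
In weight $q$, the page $E_2$ is spanned by $s$ in total degree $1$ and by $u^q$ in total degree $0$. Both classes are nonzero.
\end{corollary}

\begin{proof}
If $h\in H^i(R)$ and $\varepsilon\in\{0,1\}$, then $h\ten s^\varepsilon\ten u^j$ has total degree $\varepsilon-i$. By Lemma~\ref{L:hzero}, total degree $1$ is spanned by the classes $su^j$, of weight $q+j$. Total degree $0$ is spanned by the $u^j$ and by the classes with $\varepsilon=i=1$. The latter have weight greater than $q$.
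\end{proof}

\section{Remaining pages}\label{S:remaining}

We do not need to compute the higher differentials from the bicomplex. The one we want is determined by Corollary~\ref{C:weightq} and a vanishing statement for the abutment.

\begin{proposition}\label{P:einfty}
The page $E_\infty$ is zero in positive total degrees.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:finite}, both spectral sequences of the bicomplex $NC(R)$ converge, in each weight, to the homology of the total complex. We use the other one, taking cohomology in the cosimplicial direction first. The constant algebra $k$ is a direct summand of $R$, so Lemma~\ref{L:hzero} gives $H^*(R/k)=H^{>0}(R)$. By the Eilenberg--Zilber and K\"unneth theorems,
\[ H^*\big(C_b(R)\big)\cong H^*(R)\ten H^{>0}(R)^{\ten b}. \]
This vanishes in cosimplicial degrees $a<b$. Hence the total complex has no homology in positive degrees.
\end{proof}

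\begin{theorem}\label{T:differential}
There is a constant $\lambda\in k^\times$ with the following property. For every $q$-datum on a smooth variety $X$, the classes $s$ and $u^q$ survive to the page $E_q$ of the HKR spectral sequence, and
\[ d_qs=\lambda u^q. \]
\end{theorem}

\begin{proof}
Consider first the universal example. The class $s$ is nonzero and lies in cosimplicial degree $0$, so it is not hit by any differential. By Proposition~\ref{P:einfty} it must support a nonzero differential. Differentials preserve weight, so Corollary~\ref{C:weightq} leaves $u^q$ as the only possible target. The bidegrees are $(0,1)$ and $(q,q)$, so this differential is $d_q$. Both classes therefore survive to $E_q$, and $d_qs$ is a nonzero multiple of $u^q$. The general case follows by applying the map $\Theta$ of Proposition~\ref{P:universal}.
\end{proof}

Here `survive' means only that the earlier differentials vanish on the class. Theorem~\ref{T:differential} does not say that $u^q$ is nonzero on $X$, and the rest of the paper deals with this point.

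\section{The top class and the outer rows}\label{S:top}

Throughout this section $X$ is a smooth projective variety of dimension $n$, and $E_r$ is its HKR spectral sequence. The first lemma should be compared with the treatment of the case $n=p$ in \cite{av}.

\begin{lemma}\label{L:top}
We have $E_\infty^{n,n}=E_2^{n,n}\cong k$.
\end{lemma}

\begin{proof}
The group $H^n(X,\Omega^n_X)$ is one-dimensional, and all differentials leaving it are zero. So it is enough to find a nonzero element in the last step $E^{n,n}_\infty$ of the filtration on $\HH_0(X)$.

By \cite{keller}, $\HH_*(X)$ is the Hochschild homology of the category of perfect complexes on $X$, compatibly with restriction to open subsets. Let $x$ be a closed point and let $c\in\HH_0(X)$ be the Chern character of $\OO_x$. The functor $R\Gamma$ induces a map $\HH_0(X)\to\HH_0(k)=k$ which takes $c$ to $\chi(\OO_x)=1$, so $c\neq0$. The restriction of $c$ to $X\setminus\{x\}$ is zero, so $c$ lifts to hypercohomology with supports in $x$. The spectral sequence with supports has $E_2^{a,b}=H^a_x(X,\Omega_X^b)$, which vanishes for $a\ne n$. Its only term of total degree $0$ is thus in bidegree $(n,n)$, and $c$ lies in $E_\infty^{n,n}$.
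\end{proof}

\begin{proposition}\label{P:rows}
Let $r\ge2$. If $d_r$ is nonzero on $E_r^{a,b}$, then $0\le a\le n-r$ and $1\le b\le n-r$.
\end{proposition}

\begin{proof}
For the source and target to be nonzero we need $0\le a\le n-r$ and $0\le b\le n-r+1$. It remains to exclude differentials which leave the row $b=0$ or enter the row $b=n$.

The natural inclusion $A=C_0(A)\to C(A)$ is a chain map, so the row $b=0$ consists of permanent cycles. No differential enters this row, and hence $E_r^{*,0}=E_2^{*,0}$ for all $r$.

No differential leaves the row $b=n$. Assume inductively that $E_r^{*,n}=E_2^{*,n}$. By Serre duality the product
\[ E_r^{j,n}\ten E_r^{n-j,0}\to E_r^{n,n} \]
is then a perfect pairing. Suppose that $d_ry\in E_r^{j,n}$. For every $\zeta\in E_r^{n-j,0}$ we have $(d_ry)\zeta=d_r(y\zeta)$, which is zero by Lemma~\ref{L:top}. Thus $d_ry=0$, and $E_{r+1}^{*,n}=E_2^{*,n}$.
\end{proof}

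\section{Definition of the varieties}\label{S:varieties}

Fix $n\ge2$. Let $P=(\PP^1)^{n+1}$, with affine coordinates $x_0,\dots,x_n$, and let $\aq_q$ act on $P$ by the simultaneous translation $x_i\mapsto x_i+\tau$. Write $\infty$ for the point $(\infty,\dots,\infty)$. Our varieties will be quotients of invariant hypersurfaces which miss this point. For $q=n=2$ this follows the pattern of the construction of supersingular Enriques surfaces by Bombieri and Mumford \cite{bm}.

Let $U$ be the quotient of $P\setminus\{\infty\}$ by $\aq_q$. It has the same underlying space as $P\setminus\{\infty\}$, and its structure sheaf consists of the invariant functions. On the open set where $x_i\neq\infty$ we may use the coordinates $x_i$ and $x_j-x_i$ for $j\ne i$, and the action changes only the first of these. The corresponding open subset of $U$ is therefore
\[ U_i\cong\A^1\times(\PP^1)^n,\qquad\text{with coordinates } x_i^q \text{ and } x_j-x_i\ \ (j\ne i). \]
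The sets $U_0,\dots,U_n$ cover $U$, so $U$ is smooth of dimension $n+1$. The functions
\begin{equation}\label{E:datum}
f_i=x_i^q\qquad\text{and}\qquad a_{ij}=x_j-x_i
\end{equation}
form a $q$-datum on this cover. Notice that $x_i$ is not a function on $U$, so $df_i$ need not vanish there.

The functions $x_0^q,\dots,x_n^q$ define a finite morphism
\[ \rho:U\to(\PP^1)^{n+1}\setminus\{\infty\}. \]
Put $L=\rho^*\OO(1,\dots,1)$. Let $V$ be the vector space of $\aq_q$-invariant polynomials in $x_0,\dots,x_n$ which have degree at most $q$ in each variable. Every $F\in V$ gives a section of $L$, and we write $X_F\subset U$ for its zero scheme. Explicitly, at a point where $S=\{j\mid x_j=\infty\}$, a local equation for $X_F$ is $F/\sigma$, where $\sigma=\prod_{j\in S}x_j^q$. Finally, let $c(F)$ be the coefficient of $(x_0\cdots x_n)^q$ in $F$.

\begin{proposition}\label{P:smooth}
For all $F$ in a dense open subset of $V$, we have $c(F)\ne0$ and $X_F$ is a smooth projective variety of dimension $n$. If $q=2$, then its canonical bundle is trivial.
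\end{proposition}

\begin{proof}
Take a closed point of $U$, with $S$ and $\sigma$ as above, and choose $i\notin S$. Write $w_j=x_j-x_i$ and $v_j=1/w_j$. After subtracting constants, the functions $f_i$, the $w_j$ for $j\notin S\cup\{i\}$, and the $v_j$ for $j\in S$ are local coordinates at the point. The space $V$ contains
\[ \sigma,\qquad x_i^q\sigma,\qquad w_j\sigma\ \ (j\notin S\cup\{i\}),\qquad w_j^{q-1}\sigma/x_j^q\ \ (j\in S). \]
Dividing by $\sigma$ and using $x_j^q=f_i+w_j^q$, we obtain
\[ 1,\qquad f_i,\qquad w_j,\qquad \frac{v_j}{1+f_iv_j^q}. \]
These span the local ring modulo the square of its maximal ideal. It is therefore a linear condition of codimension $n+2$ on $F$ that the local equation vanish to second order at the given point. Since $\dim U=n+1$, the scheme $X_F$ is smooth of dimension $n$ for general $F$.

The polynomial $(x_0\cdots x_n)^q$ lies in $V$, so $c(F)\ne0$ for general $F$. In that case the hypersurface $Y\subset P$ of multidegree $(q,\dots,q)$ defined by $F$ misses $\infty$. It is an ample divisor, hence connected, and $X_F$ is homeomorphic to $Y$. The set $\rho(X_F)$ is the image of the projective scheme $Y$, so it is closed in $(\PP^1)^{n+1}$. Thus $X_F$ is finite over $(\PP^1)^{n+1}$, and is projective.

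Let $\Delta\subset U$ be the reduced divisor on which some $x_j$ is infinite. Up to sign, the rational form $df_i\wedge\bigwedge_{j\neq i}d(x_j-x_i)$ on $U$ does not depend on $i$, and the description of $U_i$ shows that its divisor is $-2\Delta$. The section $1\in V$ of $L$ has divisor $q\Delta$. By adjunction, the canonical bundle of $X_F$ is the restriction of $\OO((q-2)\Delta)$.
\end{proof}

\section{Calculation of a residue}\label{S:residue}

We now work on the chart $U_0$, and write
\[ f=x_0^q,\qquad w_j=x_j-x_0,\qquad v_j=1/w_j\qquad(1\le j\le n). \]
The invariant polynomials in $x_0,\dots,x_n$ are exactly the polynomials in $f,w_1,\dots,w_n$. For $F\in V$ put
\[ \wt F=(v_1\cdots v_n)^q\,F(x_0,\,x_0+1/v_1,\,\dots,\,x_0+1/v_n). \]
This is a polynomial in $f,v_1,\dots,v_n$, and it is an equation for $X_F$ near the line $v_1=\dots=v_n=0$. Setting all $v_j$ equal to zero extracts from $F$ the coefficient of $(x_1\cdots x_n)^q$. That coefficient has degree at most $q$ in $x_0$, so
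\[ \wt F(f,0)=c(F)f+c' \]
for a constant $c'$.

Suppose that $c(F)\neq 0$. Then $X_F$ meets the line in a single point $z$. It is smooth at $z$, with local coordinates $v_1,\dots,v_n$, and the expansion of $f$ at $z$ is the power series $\varphi_F\in k[[v_1,\dots,v_n]]$ determined by
\[ \wt F(\varphi_F,v)=0,\qquad \varphi_F(0)=-c'/c(F). \]

\begin{definition}
For $F\in V$ with $c(F)\ne0$, let $\kappa(F)$ be the coefficient of $v_1v_2\cdots v_n$ in $\varphi_F$.
\end{definition}

Solving for $\varphi_F$ degree by degree shows that its coefficients are polynomials in $c(F)^{-1}$ and the coefficients of $F$. In particular, $\kappa$ is a regular function on the open subset of $V$ where $c\ne0$.

\begin{proposition}\label{P:residue}
Suppose that $c(F)\neq0$ and that $X=X_F$ is a smooth projective variety. Give $X$ the restriction of the $q$-datum \eqref{E:datum}. Then the trace isomorphism $H^n(X,\Omega_X^n)\cong k$ takes $\alpha u^{n-1}s$ to $\pm\kappa(F)$.
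\end{proposition}

\begin{proof}
The cover $X_i=X\cap U_i$ has $n+1$ members, so an ordered \v Cech $n$-cochain is a single section over $X_0\cap\dots\cap X_n$. By the formula for the cup product, $\alpha u^{n-1}s$ is represented up to sign by
\begin{align*}
\theta&=a_{01}\,da_{12}\wedge\dots\wedge da_{n-1,n}\wedge df_0\\
&=w_1\,(dw_2-dw_1)\wedge\dots\wedge(dw_n-dw_{n-1})\wedge df.
\end{align*}
(The $X_i$ need not be affine. We use only that the map from \v Cech cohomology to sheaf cohomology preserves products.)

We have $X_1\cup\dots\cup X_n=X\setminus\{z\}$ and $z\in X_0$. The form $\theta$ is also an $(n-1)$-cocycle for the cover of $X_0\setminus\{z\}$ by the sets $X_0\cap X_j$. Its class in $H^n(X,\Omega^n_X)$ is, up to sign, the image of this cocycle under the Mayer--Vietoris boundary map, which factors as
\[ H^{n-1}(X_0\setminus\{z\},\Omega_X^n)\to H^n_z(X,\Omega_X^n)\to H^n(X,\Omega_X^n). \]
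Near $z$ the set $X_j$ is given by $v_j\ne0$. By the residue theorem \cite{lipman}, the trace restricts on $H^n_z(X,\Omega^n_X)$ to the Grothendieck residue. So we must find the coefficient of $(v_1\cdots v_n)^{-1}dv_1\wedge\dots\wedge dv_n$ in the Laurent expansion of $\theta$.

Write $\varphi=\varphi_F$. Since $dv_j=-v_j^2\,dw_j$, we have
\[ df=-\sum_{j=1}^n v_j^2\frac{\partial\varphi}{\partial v_j}\,dw_j. \]
For every $j$,
\[ (dw_2-dw_1)\wedge\dots\wedge(dw_n-dw_{n-1})\wedge dw_j=(-1)^{n-1}dw_1\wedge\dots\wedge dw_n, \]
because $dw_j-dw_1$ is a sum of the preceding factors. It follows that
\[ \theta=\pm\Big(\sum_{j=1}^n v_j^2\frac{\partial\varphi}{\partial v_j}\Big)\frac{dv_1\wedge\dots\wedge dv_n}{v_1^3v_2^2\cdots v_n^2}. \]
The residue is thus $\pm$ the coefficient of $v_1^2v_2\cdots v_n$ in the sum. A term with $j\ge2$ is divisible by $v_j^2$ and contributes nothing. The term with $j=1$ contributes the coefficient of $v_2\cdots v_n$ in $\partial\varphi/\partial v_1$, which is $\kappa(F)$.
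\end{proof}

It remains to see that $\kappa$ is not identically zero. For this we may use any polynomial with $c\ne0$, whether or not it defines a smooth variety.

\begin{lemma}\label{L:nonzero}
Let $G$ be the coefficient of $t^{q-1}$ in $\prod_{i=0}^n(x_i+t)^{q-1}$, and put
\[ F_0=(x_0\cdots x_n)^q+G. \]
Then $F_0\in V$, $c(F_0)=1$, and $\kappa(F_0)=-1$.
\end{lemma}

\begin{proof}
Let $h=(x_0\cdots x_n)^{q-1}$. There is a unique expansion
\[ h=\sum_{i=0}^{q-1}x_0^i\,h_i,\qquad h_i\in k[f,w_1,\dots,w_n]. \]
Simultaneous translation by $t$ fixes each $h_i$ modulo $t^q$ and takes $x_0$ to $x_0+t$. Hence $G=h_{q-1}$, which is invariant. By its definition, $G$ has degree at most $q-1$ in each variable. This proves the first two assertions.

Let $J$ be the ideal generated by $v_1^2,\dots,v_n^2$. Since $x_j=(1+x_0v_j)/v_j$,
\[ (v_1\cdots v_n)^q\,h=x_0^{q-1}\prod_{j=1}^nv_j(1+x_0v_j)^{q-1}\equiv x_0^{q-1}v_1\cdots v_n\pmod J. \]
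The ring $k[x_0,v]/J$ is free over $k[f,v]/J$ on $1,x_0,\dots,x_0^{q-1}$. Comparing coefficients of $x_0^{q-1}$ gives $\wt G\equiv v_1\cdots v_n$ modulo $J$. As $q\ge2$, we also have
\[ (v_1\cdots v_n)^q(x_0\cdots x_n)^q=f\prod_{j=1}^n(1+fv_j^q)\equiv f\pmod J. \]
Thus $\wt F_0\equiv f+v_1\cdots v_n$, and so $\varphi_{F_0}\equiv-v_1\cdots v_n$ modulo $J$.
\end{proof}

\begin{theorem}\label{T:topclass}
For every $n\ge2$ and general $F\in V$, the scheme $X_F$ is a smooth projective variety of dimension $n$, and it carries a $q$-datum with $\alpha u^{n-1}s\ne0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:nonzero}, the conditions $c\ne0$ and $\kappa\ne0$ define a dense open subset of $V$. Intersect it with the one from Proposition~\ref{P:smooth}, and apply Proposition~\ref{P:residue}.
\end{proof}

\section{Nonvanishing of differentials}\label{S:proof}

We first treat the smallest dimension allowed by Proposition~\ref{P:rows}.

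\begin{theorem}\label{T:minimal}
Let $X$ be a variety as in Theorem~\ref{T:topclass}, with $n=q+1$. Then the differentials
\[ d_q:E_q^{0,1}\to E_q^{q,q}\qquad\text{and}\qquad d_q:E_q^{1,1}\to E_q^{q+1,q} \]
are both nonzero.
\end{theorem}

\begin{proof}
The class $\alpha$ is a permanent cycle by Proposition~\ref{P:rows}, and $s$ and $u^q$ survive to $E_q$ by Theorem~\ref{T:differential}. The product $\alpha u^qs$ is nonzero in $E_2^{n,n}$ by Theorem~\ref{T:topclass}, so it is nonzero in $E_q^{n,n}$ by Lemma~\ref{L:top}. Its factors $u^q$ and $\alpha u^q$ are therefore nonzero on $E_q$. Theorem~\ref{T:differential} and the Leibniz rule now give
\[ d_qs=\lambda u^q\ne0\qquad\text{and}\qquad d_q(\alpha s)=\pm\lambda\,\alpha u^q\ne0.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The vanishing statement is Proposition~\ref{P:rows}. For existence, let $X$ be the $(q+1)$-fold of Theorem~\ref{T:minimal}, and let $B$ be a product of $m=n-q-1$ elliptic curves. By the K\"unneth formula, $E_2(X\times B)=E_2(X)\ten E_2(B)$. The algebra $E_2(B)$ is generated by classes pulled back from curves, and these are permanent cycles by Proposition~\ref{P:rows}. Induction on $r$ then gives
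\[ E_r(X\times B)=E_r(X)\ten E_2(B),\qquad\text{with differential }d_r\ten1. \]
Now $H^{a'}(B,\Omega_B^{b'})\ne0$ for all $0\le a',b'\le m$. By Theorem~\ref{T:minimal}, the differential $d_q$ of $X\times B$ is nonzero in the bidegrees $(a',b'+1)$ and $(a'+1,b'+1)$. These fill out the required range. When $q=2$ and $n=3$ the example is $X$ itself, whose canonical bundle is trivial by Proposition~\ref{P:smooth}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
The spectral sequence degenerates for smooth projective varieties of dimension at most $p$ by \cite{av}. Theorem~\ref{T:main} with $q=p$ gives a counterexample in every larger dimension. For the $(p+1)$-fold $X$ of Theorem~\ref{T:minimal}, the class $s$ has total degree $1$ and supports a nonzero differential. This proves the first inequality.

Let $p=2$, so that $X$ is a threefold with $\omega_X\cong\OO_X$. The derived dual of the structure sheaf of the diagonal in $X\times X$ is the pushforward of $\omega_X^{-1}[-3]$. Hence $\HH^2(X)\cong\HH_1(X)$. Furthermore $\Omega_X^{a+1}\cong\Lambda^{2-a}T_X$, so the second inequality follows from the first.
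\end{proof}

\begin{remark}
Two refinements are not settled here. First, Theorem~\ref{T:main} concerns only the pages $E_r$ with $r$ a power of $p$. For other $r$ we do not know which of the bidegrees allowed by Proposition~\ref{P:rows} occur. Second, our examples do not lift to $W_2(k)$. Indeed, the Hodge-to-de Rham differential takes $\alpha$ to $u\ne0$, which on a liftable variety is excluded by \cite{di}. We do not know whether the HKR spectral sequence can fail to degenerate on a liftable variety of dimension $n$ with $p<n<2p$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{abm} B.~Antieau, B.~Bhatt, and A.~Mathew, \emph{Counterexamples to Hochschild--Kostant--Rosenberg in characteristic $p$}, Forum Math. Sigma \textbf{9} (2021), e49.

\bibitem{av} B.~Antieau and G.~Vezzosi, \emph{A remark on the Hochschild--Kostant--Rosenberg theorem in characteristic $p$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{20} (2020), 1135--1145.

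\bibitem{bm} E.~Bombieri and D.~Mumford, \emph{Enriques' classification of surfaces in char.~$p$, III}, Invent. Math. \textbf{35} (1976), 197--232.

\bibitem{bk} A.~K. Bousfield and D.~M. Kan, \emph{A second quadrant homotopy spectral sequence}, Trans. Amer. Math. Soc. \textbf{177} (1973), 305--318.

\bibitem{cheng} K.~Cheng, \emph{The Hodge-to-de Rham spectral sequence can be arbitrarily non-degenerate in positive characteristic}, arXiv:2610.35243.

\bibitem{di} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987), 247--270.

\bibitem{hackney} P.~Hackney, \emph{Homology operations and cosimplicial iterated loop spaces}, arXiv preprint, 2011.

\bibitem{hkr} G.~Hochschild, B.~Kostant, and A.~Rosenberg, \emph{Differential forms on regular affine algebras}, Trans. Amer. Math. Soc. \textbf{102} (1962), 383--408.

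\bibitem{keller} B.~Keller, \emph{On the cyclic homology of ringed spaces and schemes}, Doc. Math. \textbf{3} (1998), 231--259.

\bibitem{lipman} J.~Lipman, \emph{Dualizing sheaves, differentials and residues on algebraic varieties}, Ast\'erisque \textbf{117} (1984).

\bibitem{mundinger} J.~Mundinger, \emph{On the differentials of the Hochschild--Kostant--Rosenberg spectral sequence}, arXiv preprint, 2024.

\bibitem{petrov} A.~Petrov, \emph{Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator}, arXiv:2302.11389.

\bibitem{wg} C.~Weibel and S.~Geller, \emph{\'Etale descent for Hochschild and cyclic homology}, Comment. Math. Helv. \textbf{66} (1991), 368--388.

\bibitem{yekutieli} A.~Yekutieli, \emph{The continuous Hochschild cochain complex of a scheme}, Canad. J. Math. \textbf{54} (2002), 1319--1337.

\end{thebibliography}

\end{document}
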